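\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dev}{dev}
\newcommand{\eps}{\varepsilon}
\let\phi\varphi
\let\leq\leqslant
\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of zero measure Cantor spectrum\\ for continuum quasicrystals}
\author{Claude}
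\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lenz, Seifert and Stollmann studied Schr\"odinger operators on $\R$ whose potentials are aperiodic measures built from a subshift with Boshernitzan's condition. They showed that the spectrum is the zero set of the Lyapunov exponent and is a Cantor set of Lebesgue measure zero. We give a short, self-contained proof. An elementary inequality for transfer matrices replaces uniform ergodic theorems, the avalanche principle and uniform hyperbolicity. A pair of potentials with a common past replaces the oracle theorem. The proof also allows the potentials to have atoms.
\end{abstract}

\section{Introduction}

One-dimensional quasicrystals typically have very thin spectra. Cantor spectrum of Lebesgue measure zero was first found for discrete Fibonacci and Sturmian operators \cite{Suto,BIST}. Lenz \cite{Lenz} traced it back to uniform convergence towards the Lyapunov exponent, and Damanik and Lenz \cite{DL} established this convergence for all minimal subshifts with Boshernitzan's condition (B). The result was carried over to the continuum by Damanik, Fillman and Gorodetski \cite{DFG} for locally square integrable potentials, and by Lenz, Seifert and Stollmann \cite{LSS} for
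\[H_\omega=-\Delta+\omega\quad\text{in } L_2(\R),\]
with an atomless measure $\omega$. Our purpose is to give a simpler proof of the main result of \cite{LSS}, both in its abstract form \cite[Theorem 8.1]{LSS} and for subshifts \cite[Theorem 8.4]{LSS}. These are contained in Theorems \ref{thm:main1} and \ref{thm:main2} below.

Two things have to be shown: the spectrum equals the zero set $\cZ$ of the Lyapunov exponent $\gamma$, and $\cZ$ is a null set. The proof in \cite{LSS} and the one in \cite{DFG}, which is the shortest we know of, draw on the same four substantial results. For the first claim they use the theorem of \cite{DL}, which rests on unique ergodicity, a semi-uniform ergodic theorem and the avalanche principle. They then pass from uniform growth to an exponential splitting and on to the resolvent set, in the spirit of Johnson \cite{Johnson}. For the second claim they use the Ishii--Pastur--Kotani theorem, and they exclude absolutely continuous spectrum by \cite{KLS}, which rests on Remling's oracle theorem \cite{Remling}. The recent extension to metric graphs \cite{BS} also goes through uniformity, Kotani theory and an oracle theorem.

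We use none of these four results. The main new step is Proposition \ref{prop:key}. If $E$ is in the spectrum, then an approximate eigenfunction singles out a piece of the potential, of any prescribed length, on which some solution has a peak. If also $\gamma(E)>0$, then every copy of this piece forces the logarithm of the norm of the transfer matrix away from the line $t\mapsto\gamma(E)t$, by an amount proportional to the length of the piece. By (B), with positive probability there are arbitrarily long such copies at a distance from the origin comparable to their length. This contradicts the almost sure existence of the Lyapunov exponent.

For the second claim we keep the core of Kotani's argument \cite{Kotani84,Kotani89} and prove it in full, starting from a single Wronskian identity. It shows that if $\cZ$ has positive measure, then each potential is determined by its past. We then construct two different potentials with the same past. Absolutely continuous spectrum plays no role, and we never have to recover the letters from the potential. For this reason the simplicity assumption on the decomposition in \cite{LSS} can be dropped. Beyond textbook analysis and ergodic theory, we only quote the basic solution theory and Weyl theory for measure potentials. Further borrowed ideas are credited where they occur.

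Section \ref{sec:setting} fixes the setting, and Section \ref{sec:m} treats the $m$-functions. The spectrum is identified with $\cZ$ in Section \ref{sec:spectrum}, and $\cZ$ is shown to be a null set in Section \ref{sec:null}. The main theorems follow in Section \ref{sec:cantor}. The appendix, on which nothing else depends, recovers the statements of \cite{LSS} about uniformity.

\section{Measure potentials and transfer matrices}
\label{sec:setting}

Throughout, $\Omega$ is a nonempty, vaguely closed set of real, locally finite signed measures on $\R$. We assume that it is invariant under the translations $\alpha_t\omega:=\omega(\cdot+t)$ and that
\[K:=\sup\{|\omega|([t,t+1]);\ \omega\in\Omega,\ t\in\R\}<\infty .\]
As is well known, $\Omega$ is then compact and metrizable, and $\alpha$ is continuous \cite{BL}. We fix an ergodic invariant probability measure $\P$ on $\Omega$ and write $\E$ for the expectation. Lebesgue measure is denoted by $\lambda$.

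We call $\Omega$ \emph{aperiodic} if it has a non-periodic element, and \emph{minimal} if its only closed invariant subsets are $\varnothing$ and $\Omega$. In the minimal case $\P$ has full support, and every orbit enters every nonempty open set at arbitrarily large times.

Let $H_\omega$ be the self-adjoint operator given by the form $\int|u'|^2+\int|u|^2\,d\omega$ on $W_2^1(\R)$. Its domain consists of those $u\in W_2^1(\R)$ for which the distribution $H_\omega u=-u''+u\omega$ lies in $L_2(\R)$.

A \emph{solution} for $\omega$ at energy $z\in\C$ is a continuous function $u$ with $u''=u\omega-zu$ in the sense of distributions. We write $u'$ for the right derivative and $\vec u:=(u,u')^\top$. The following facts are standard \cite{BR,ET}. Each initial value $\vec u(0)\in\C^2$ determines a unique solution. The \emph{transfer matrix} $T_z(t,\omega)\colon\vec u(0)\mapsto\vec u(t)$ has determinant one, is entire in $z$, and is real for real $z$. It satisfies $T_z(s+t,\omega)=T_z(s,\alpha_t\omega)T_z(t,\omega)$. Gronwall's inequality for $(1+|z|^{1/2})|u|+|u'|$ gives
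\begin{equation}\label{eq:gronwall}
1\leq\|T_z(t,\omega)\|=\|T_z(t,\omega)^{-1}\|\leq e^{\kappa(|t|+1)},\qquad \kappa:=K+2+|z|^{1/2}.
\end{equation}

Derivatives of solutions need not depend continuously on $\omega$. We correct this with the bounded Borel functions
\[c(\omega):=\int_{(0,1]}(1-t)\,d\omega(t),\qquad J(\omega):=\begin{pmatrix}1&0\\c(\omega)&1\end{pmatrix}.\]
The letter $C$ stands for constants that depend only on $K$ and on an upper bound for $|z|$.

\begin{lemma}\label{lem:sol}
{\rm(a)} If $u$ is a solution and $I$ is a closed interval of length one, then $\sup_I|\vec u|^2\leq C\int_I|u|^2$.

{\rm(b)} Let $\omega_n\to\omega$ and $z_n\to z$. Let $u_n$ be solutions for $\omega_n$ at energy $z_n$ with $(\vec u_n(0))$ bounded. Then, along a subsequence, $u_n$ tends locally uniformly to a solution $u$ for $\omega$ at energy $z$, and $J(\omega_n)\vec u_n(0)\to J(\omega)\vec u(0)$.
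\end{lemma}

\begin{proof}
(a) Let $M:=\max_I|u|$ and $K':=K+|z|+2$. On $I$, any two values of $u'$ differ by at most $(K+|z|)M$, and the mean of $u'$ has modulus at most $2M$. So $|u'|\leq K'M$ on $I$. Hence $|u|\geq M/2$ on a subinterval of length $1/(2K')$, and $M^2\leq 8K'\int_I|u|^2$.

(b) By \eqref{eq:gronwall} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly. If continuous functions $f_n$ with a common compact support tend uniformly to $f$, then $\int f_n\,d\omega_n\to\int f\,d\omega$. So the limit $u$ is a solution. Integrating the equation twice gives
\[u'(0)+c(\omega)u(0)=u(1)-u(0)+z\int_0^1(1-t)u(t)\,dt-\int_{[0,1]}(1-t)\bigl(u(t)-u(0)\bigr)\,d\omega(t),\]
and likewise for $u_n$. The last integrand vanishes at $0$ and at $1$, so the right-hand sides converge.
\end{proof}

Part (b), used at $0$ and at $t$, shows that
\begin{equation}\label{eq:cont}
\omega\mapsto J(\alpha_t\omega)\,T_z(t,\omega)\,J(\omega)^{-1}\quad\text{is continuous.}
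\end{equation}
In particular $T_z(t,\cdot)$ is Borel. For $E\in\R$ the \emph{Lyapunov exponent} is
\[\gamma(E):=\lim_{t\to\infty}\frac1t\,\E\ln\|T_E(t,\cdot)\|\in[0,\kappa].\]
It is a pointwise limit of continuous functions, so $\cZ:=\{E\in\R;\ \gamma(E)=0\}$ is a Borel set. By Kingman's theorem, for each $E$ we have
\begin{equation}\label{eq:kingman}
\lim_{t\to\infty}\frac1t\ln\|T_E(t,\omega)\|=\gamma(E)
\end{equation}
for all $\omega$ in an invariant set of full measure. One calls $T_E$ \emph{uniform} if \eqref{eq:kingman} holds uniformly on $\Omega$.

\section{The $m$-functions}
\label{sec:m}

Let $z=E+i\eps$ lie in the upper half-plane $\C^+$. If a solution $u$ is square integrable at $+\infty$, then $\vec u(t)\to0$ as $t\to\infty$ by Lemma \ref{lem:sol}(a). Two such solutions therefore have Wronskian zero. The same holds at $-\infty$, so both ends are in the limit point case.

Weyl theory \cite{BR,ET} now gives the following. The solutions that are square integrable at $\pm\infty$ are the multiples of one solution $u_\pm$ with $u_\pm(0)=1$. The functions $m_\pm(z,\omega):=\pm u_\pm'(0)$ are holomorphic in $z$, and
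\begin{equation}\label{eq:weyl}
\Im m_\pm(z,\omega)=\eps\int_{\R_\pm}|u_\pm|^2 .
\end{equation}
Applying this to the translates of $\omega$, we see that $u_\pm$ has no zeros and that
\begin{equation}\label{eq:logder}
u_\pm'(t)/u_\pm(t)=\pm m_\pm(z,\alpha_t\omega).
\end{equation}
Note that $m_-(\cdot,\omega)$ depends only on the restriction of $\omega$ to $(-\infty,0]$.

\begin{lemma}\label{lem:m}
We have $\eps/C\leq\Im m_\pm\leq|m_\pm|\leq C/\eps$. For fixed $z$, both $m_\pm\pm c$ and $u_\pm$ depend continuously on $\omega$, the latter with respect to locally uniform convergence.
\end{lemma}

\begin{proof}
Lemma \ref{lem:sol}(a) and \eqref{eq:weyl} give $1+|m_\pm|^2\leq C\eps^{-1}\Im m_\pm$, which implies the bounds. Let $\omega_n\to\omega$, and apply Lemma \ref{lem:sol}(b) to any subsequence of the corresponding solutions $u_\pm$. The limit has the value $1$ at $0$. It lies in $L_2(\R_\pm)$ by \eqref{eq:weyl} and Fatou's lemma. So it is the solution $u_\pm$ for $\omega$, and continuity follows.
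\end{proof}

Next comes a form of the Borg--Marchenko theorem. The proof adapts that of Bennewitz \cite{Bennewitz}.

\begin{lemma}\label{lem:BM}
If $\omega,\omega'\in\Omega$ have the same functions $m_+$ and $m_-$, then $\omega=\omega'$.
\end{lemma}

\begin{proof}
Let $z=iy$ and $k:=\sqrt{-z}$, with $y>0$ so large that $\Re k\geq 1+4K$. Put $M:=\sup_{t\geq0}|u_+(t)|$ and $w:=u_+'+ku_+$. Then $w$ is bounded on $\R_+$ and $(e^{-kt}w)'=e^{-kt}u_+\omega$. Hence
\[|w(t)|=\Bigl|\int_{(t,\infty)}e^{-k(s-t)}u_+(s)\,d\omega(s)\Bigr|\leq 2KM\qquad(t\geq0).\]
From $(e^{kt}u_+)'=e^{kt}w$ we get $M\leq1+2KM/\Re k$, so $M\leq2$. Thus $|m_++k|=|w(0)|\leq4K$. Using $u_-'-ku_-$ on $\R_-$, we find $|m_-+k|\leq4K$ in the same way. These bounds hold on all of $\Omega$. By \eqref{eq:logder}, $u_\pm(t)=e^{\mp kt+O(1)}$ for fixed $t$ as $y\to\infty$.

Let $(u_1(t),u_2(t))$ be the first row of $T_z(t,\omega)$, so that $u_\pm=u_1\pm m_\pm u_2$. Define $v_1,v_2,v_\pm$ likewise for $\omega'$. For fixed $t\in\R$, the assumption gives
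\[F(z):=u_2(t)v_1(t)-u_1(t)v_2(t)=\frac{u_+(t)v_-(t)-u_-(t)v_+(t)}{m_++m_-}\qquad(z\in\C^+).\]
By the first expression and \eqref{eq:gronwall}, $F$ is entire of order at most $1/2$ and real on $\R$. By the second, $F(iy)\to0$ as $y\to\infty$, hence also as $y\to-\infty$. The Phragm\'en--Lindel\"of principle in the left and right half-planes shows that $F$ is bounded, so $F=0$.

Thus $u_+/u_-=v_+/v_-$ on $\R$. Differentiation gives $(m_++m_-)/u_-^2=(m_++m_-)/v_-^2$, so $u_-=v_-$ by continuity. Then $u_-\omega=u_-\omega'$, and $u_-$ has no zeros.
\end{proof}

The identities in the next lemma go back to Johnson and Moser \cite{JM} and to Kotani \cite{Kotani84}. They concern the functions
\[g(z):=-\E\Re m_+(z,\cdot),\qquad h(z):=\E\Im\frac{-1}{m_+(z,\cdot)+m_-(z,\cdot)}>0 ,\]
which are harmonic on $\C^+$ by the bounds in Lemma \ref{lem:m}.

\begin{lemma}\label{lem:identities}
We have $\E(\eps/\Im m_\pm)=2g$ and $\partial_\eps g=h$. If $E\in\cZ$, then $g(E+i\eps)\to0$ as $\eps\to0$.
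\end{lemma}

\begin{proof}
Let $u,v$ be zero-free solutions for $\omega$ at energies $z,\zeta$, and put $p:=u'/u$ and $q:=v'/v$. The Wronskian $u'v-uv'=(p-q)uv$ has derivative $(\zeta-z)uv$. So, if $p-q$ has no zeros,
\[(\ln|p-q|)'=\Re\Bigl(\frac{\zeta-z}{p-q}-p-q\Bigr).\]
Suppose that $p(t)=P(\alpha_t\omega)$ and $q(t)=Q(\alpha_t\omega)$, where $P$, $Q$ and $1/(P-Q)$ are bounded Borel functions on $\Omega$. Integrate over $[0,1]\times\Omega$. The left-hand side contributes zero by invariance of $\P$, so
\[\E\Re\frac{\zeta-z}{P-Q}=\E\Re(P+Q).\]
By \eqref{eq:logder} and Lemma \ref{lem:m} we may take $P=m_+(z,\cdot)$ and $Q=-m_-(\zeta,\cdot)$. For $\zeta=z$ this shows that $g=-\E\Re m_-$. For $\zeta=z+i\delta$ it then reads
\[\frac{g(z+i\delta)-g(z)}{\delta}=\E\Re\frac{i}{m_+(z,\cdot)+m_-(z+i\delta,\cdot)},\]
and $\delta\to0$ gives $\partial_\eps g=h$. The choice $P=\pm m_\pm(z,\cdot)$, $Q=\overline P$, $\zeta=\overline z$ gives $\E(\eps/\Im m_\pm)=2g$. In particular $g>0$.

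Finally, $\ln|\vec u_+(t)|=\int_0^t\Re m_+(z,\alpha_s\omega)\,ds+\frac12\ln(1+|m_+(z,\alpha_t\omega)|^2)$. Hence
\[g(z)=\frac1t\,\E\ln\frac{|\vec u_+(0)|}{|\vec u_+(t)|}\leq\frac1t\,\E\ln\|T_z(t,\cdot)\|\qquad(t>0).\]
Letting first $\eps\to0$ and then $t\to\infty$, we obtain $\limsup_{\eps\to0}g(E+i\eps)\leq\gamma(E)$.
\end{proof}

\section{The spectrum and the zeros of the Lyapunov exponent}
\label{sec:spectrum}

In this section we identify the spectrum with $\cZ$. One inclusion is a cut-off argument of Sch'nol type.

\begin{proposition}\label{prop:ess}
If $\Omega$ is minimal, then $\cZ\subseteq\sigma_{\rm ess}(H_\omega)$ for all $\omega\in\Omega$.
\end{proposition}

\begin{proof}
Let $z=E+i\eps$ with $E\in\R$ and $0<\eps\leq1$, and put
\[\beta(z,\omega):=\int_0^1|u_+|^2\Big/\int_0^\infty|u_+|^2 .\]
This is continuous in $\omega$ by \eqref{eq:weyl} and Lemma \ref{lem:m}. Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. By Lemma \ref{lem:sol}(a), the function $\phi:=\chi(\cdot-t)u_+$ lies in the domain of $H_\omega$, and
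\begin{equation}\label{eq:cutoff}
\|(H_\omega-z)\phi\|_2^2\leq C\int_t^{t+1}|u_+|^2\leq C\,\frac{\beta(z,\alpha_t\omega)}{1-\beta(z,\alpha_t\omega)}\,\|\phi\|_2^2 .
\end{equation}
Moreover,
\[\beta(z,\omega)\leq\int_0^1\frac{|u_+(s)|^2}{\int_s^\infty|u_+|^2}\,ds=\int_0^1\frac{\eps\,ds}{\Im m_+(z,\alpha_s\omega)},\]
so $\E\beta(z,\cdot)\leq2g(z)$. The open set $\{\beta(z,\cdot)<3g(z)\}$ is therefore nonempty. By minimality it contains $\alpha_t\omega$ for some $t\geq1/\eps$. If $E\in\cZ$, then $g(z)\to0$ as $\eps\to0$. The corresponding functions $\phi/\|\phi\|_2$ then form a Weyl sequence for $E$ that tends weakly to zero.
\end{proof}

For the converse we measure the error in \eqref{eq:kingman} by
\[\dev_E(R,\omega):=\sup_{0\leq s\leq R}\bigl|\ln\|T_E(s,\omega)\|-\gamma(E)s\bigr| .\]
If $\omega$ satisfies \eqref{eq:kingman}, then $\dev_E(R,\omega)=o(R)$ as $R\to\infty$. We say that $\omega'$ \emph{contains a copy of $\omega|_I$ in $[0,R]$} if there is $a\in\R$ such that $I+a\subseteq[0,R]$ and $\alpha_a\omega'=\omega$ on $I$.

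The first step of the next proof is a finite-scale version of the passage from approximate eigenfunctions to Ma\~n\'e sequences, cf.\ \cite{CL}.

\begin{proposition}\label{prop:key}
Let $\omega\in\Omega$, $E\in\sigma(H_\omega)$ and $L>0$. Then there is a closed interval $I$ of length $2L$ such that
\[\dev_E(R,\omega')\geq\frac{\gamma(E)^2}{2\kappa}\,L-\kappa\]
whenever $\omega'\in\Omega$ contains a copy of $\omega|_I$ in $[0,R]$.
\end{proposition}

\begin{proof}
Write $\gamma:=\gamma(E)$ and $r:=\gamma L/\kappa\in[0,L]$.

\emph{Step 1: a solution with a peak.} Let $\phi$ be in the domain of $H_\omega$ and $f:=(H_\omega-E)\phi$. Variation of constants gives
\[T_E(s,\alpha_t\omega)\vec\phi(t)=\vec\phi(t+s)+\int_0^sT_E(s-\tau,\alpha_{t+\tau}\omega)\binom{0}{f(t+\tau)}\,d\tau .\]
For $|s|\leq L$, the $L_2$-norm of the right-hand side as a function of $t$ is at most $\|\vec\phi\|_2+Le^{\kappa(L+1)}\|f\|_2$. Since $E\in\sigma(H_\omega)$, we can choose $\phi$ so that this is less than $\sqrt2\,\|\vec\phi\|_2$. Then
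\[\int_\R\Bigl(|T_E(-L,\alpha_t\omega)\vec\phi(t)|^2+|T_E(r,\alpha_t\omega)\vec\phi(t)|^2\Bigr)dt<4\int_\R|\vec\phi(t)|^2\,dt .\]
At some point $t_0$ the integrands satisfy the same strict inequality. Put $I:=[t_0-L,t_0+L]$.

Let $\omega'$ contain a copy of $\omega|_I$ in $[0,R]$, centred at $t$. The solution $u$ for $\omega'$ at energy $E$ with $\vec u(t)=\vec\phi(t_0)/|\vec\phi(t_0)|$ satisfies
\[|\vec u(t)|=1,\qquad|\vec u(t-L)|\leq2,\qquad|\vec u(t+r)|\leq2 .\]

\emph{Step 2: a peak obstructs regular growth.} Write $T(s):=T_E(s,\omega')$. Let $v$ be any solution for $\omega'$ at energy $E$ with $|\vec v(0)|=1$. Decompose $\vec v(t)=a\vec u(t)+\xi$ with $\xi\perp\vec u(t)$. Then $|a|\leq\|T(t)\|$. Since the Wronskian is constant,
\[|\xi|=|\det(\vec u(t),\vec v(t))|=|\det(\vec u(t-L),\vec v(t-L))|\leq2\|T(t-L)\| .\]
Now $\vec v(t+r)=a\vec u(t+r)+T_E(r,\alpha_t\omega')\xi$. By \eqref{eq:gronwall} and $\kappa r=\gamma L$, it follows that
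\[\|T(t+r)\|\leq2\|T(t)\|+2e^{\kappa+\gamma L}\|T(t-L)\| .\]
With $d:=\dev_E(R,\omega')$ this yields $e^{\gamma(t+r)-d}\leq4e^{\kappa}e^{\gamma t+d}$. As $4\leq e^\kappa$, we get $2d\geq\gamma r-2\kappa$.
\end{proof}

\begin{corollary}\label{cor:uniform}
If $E\in\sigma(H_\omega)$ for some $\omega\in\Omega$ and $T_E$ is uniform, then $E\in\cZ$.
\end{corollary}

\begin{proof}
In Proposition \ref{prop:key} take $\omega':=\alpha_{\min I}\,\omega$ and $R:=2L$. By uniformity the left-hand side is $o(L)$.
\end{proof}

We turn to subshifts. Let $A$ be a finite set, $S$ the shift on $A^\Z$, and $X\subseteq A^\Z$ a minimal subshift. A \emph{word} is a finite block of an element of $X$. Given an ergodic probability measure $\P_X$ on $X$, let $\eta(n)$ be the minimum of $\P_X(\{x;\ x(1)\cdots x(n)=w\})$ over all words $w$ of length $n$.

\begin{definition}
The subshift satisfies \emph{condition} (B) with respect to $\P_X$ if $\limsup_{n\to\infty}n\,\eta(n)>0$.
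\end{definition}

The following lemma is a variant of the implication from (B) to (B$'$) in \cite[Section 2]{DL}.

\begin{lemma}\label{lem:words}
Let $w$ be a word of length $k\leq n/2$. Then $w$ occurs in $x(1)\cdots x(n)$ with probability at least $\min\{1,n\eta(n)/2\}$.
\end{lemma}

\begin{proof}
We may assume that $w$ does not occur in $y(1)\cdots y(n)$ for some $y\in X$. By minimality there is a largest $j\leq0$ at which an occurrence of $w$ in $y$ starts. The word $v:=y(j)\cdots y(j+n-1)$ contains $w$ only as a prefix. So the starting points of two occurrences of $v$ are more than $n-k$ apart. The events that $v$ starts at position $i$, for $1\leq i\leq n-k+1$, are therefore disjoint. Each has probability at least $\eta(n)$ and implies that $w$ occurs in $x(1)\cdots x(n)$.
\end{proof}

For each $a\in A$ fix a length $l_a>0$ and a finite real signed measure $\nu_a$ with compact support. For $x\in X$ define $s_n(x)$, $n\in\Z$, by $s_0(x)=0$ and $s_{n+1}(x)-s_n(x)=l_{x(n)}$. Put
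\begin{equation}\label{eq:model}
\omega_x:=\sum_{n\in\Z}\nu_{x(n)}(\cdot-s_n(x)),\qquad\Omega:=\{\alpha_t\omega_x;\ x\in X,\ t\in\R\}.
\end{equation}
The map $x\mapsto\omega_x$ is continuous, and $\alpha_{l_{x(0)}}\omega_x=\omega_{Sx}$. So $(x,t)\mapsto\alpha_t\omega_x$ exhibits $\Omega$ as a factor of the suspension flow over $X$ with roof $l_{x(0)}$. Hence $\Omega$ is compact and minimal. We equip it with the ergodic measure $\P$ obtained as the normalized image of $\P_X\otimes\lambda$ on $\{(x,t);\ 0\leq t<l_{x(0)}\}$. For each $E$, the set on which \eqref{eq:kingman} holds is invariant and of full measure, so it contains $\omega_x$ for $\P_X$-a.e.\ $x$.

\begin{theorem}\label{thm:B}
Let $X$ be a minimal subshift satisfying {\rm(B)} with respect to $\P_X$, and let $\Omega$ be given by \eqref{eq:model}. Then $\sigma(H_\omega)=\cZ$ for all $\omega\in\Omega$.
\end{theorem}

\begin{proof}
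Let $E\in\sigma(H_\omega)$. By Proposition \ref{prop:ess} it suffices to show that $\gamma(E)=0$. Translations do not change the spectrum, so we may assume that $\omega=\omega_y$ with $y\in X$. Let $l_-$ and $l_+$ be the smallest and the largest of the $l_a$, and let all $\nu_a$ be supported in $[-b,b]$.

Let $I_n$ be the interval from Proposition \ref{prop:key} for $L=nl_-/5$. Let $j$ be the largest index with $s_j(y)\leq\min I_n-b$, and $k$ the smallest with $s_k(y)\geq\max I_n+b$. The word $w_n:=y(j)\cdots y(k)$ has length at most $2n/5+2b/l_-+3$, which is at most $n/2$ for large $n$.

Let $U_n$ be the set of $x\in X$ for which $w_n$ occurs in $x(1)\cdots x(n)$. For $x\in U_n$, the measure $\omega_x$ contains a copy of $\omega|_{I_n}$ in $[0,nl_+]$. By Lemma \ref{lem:words} and (B),
\[\P_X\Bigl(\limsup_{n\to\infty}U_n\Bigr)\geq\limsup_{n\to\infty}\P_X(U_n)>0 .\]
So some $x$ lies in infinitely many $U_n$ while $\omega_x$ satisfies \eqref{eq:kingman}. (Such a choice is used in \cite[Section 2]{DL} to prove unique ergodicity.) For these $n$,
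\[\frac{\gamma(E)^2l_-}{10\kappa}\,n-\kappa\leq\dev_E(nl_+,\omega_x)=o(n).\]
Hence $\gamma(E)=0$.
\end{proof}

\section{Almost everywhere positivity of the Lyapunov exponent}
\label{sec:null}

We return to a general $\Omega$ and use three classical facts on boundary values \cite{Garnett}. Positive harmonic functions on $\C^+$ and holomorphic maps $\C^+\to\C^+$ have finite limits at $E+i0$ for a.e.\ $E\in\R$. Two such holomorphic maps coincide if their limits agree on a set of positive measure. A bounded harmonic function on $\C^+$ is the Poisson integral of its boundary values.

The next proposition and the method of its proof are due to Kotani \cite{Kotani84,Kotani89}, for ordinary potentials.

\begin{proposition}\label{prop:kotani}
Let $\Omega$ be minimal and $\lambda(\cZ)>0$. If $\omega,\omega'\in\Omega$ agree on $(-\infty,0]$, then $\omega=\omega'$.
\end{proposition}

\begin{proof}
It suffices to show that every $\omega\in\Omega$ satisfies
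\begin{equation}\label{eq:refl}
m_+(E+i0,\omega)=-\overline{m_-(E+i0,\omega)}\qquad\text{for a.e.\ }E\in\cZ .
\end{equation}
Indeed, $\omega$ and $\omega'$ have the same $m_-$. By \eqref{eq:refl} they then have the same $m_+$, and Lemma \ref{lem:BM} applies.

Lemma \ref{lem:identities} and the identity $|m_++m_-|^2-4\Im m_+\Im m_-=|m_++\overline{m_-}|^2$ give
\[\frac g\eps-h=\frac14\,\E\biggl[\Bigl(\frac1{\Im m_+}+\frac1{\Im m_-}\Bigr)\frac{|m_++\overline{m_-}|^2}{|m_++m_-|^2}\biggr]\geq\E\,\frac{|m_++\overline{m_-}|^2}{|m_++m_-|^3}.\]
For $E\in\cZ$ the same lemma gives $g(E+i\eps)=\int_0^\eps h(E+is)\,ds$. So the left-hand side tends to zero as $\eps\to0$ whenever $h(E+i0)$ exists and is finite, that is, for a.e.\ $E\in\cZ$. Take $\eps=1/n$. By Fatou's lemma, the last quotient has limit inferior zero for a.e.\ $(E,\omega)\in\cZ\times\Omega$. Since $m_\pm(\cdot,\omega)$ have finite boundary values almost everywhere, Fubini's theorem yields \eqref{eq:refl} for a.e.\ $\omega$.

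To reach every $\omega$, consider
\[\psi_\omega:=\frac1{m_++c+i}+\frac1{\overline{m_-}-c-i}=\frac{m_++\overline{m_-}}{(m_++c+i)(\overline{m_-}-c-i)} .\]
This function is harmonic in $z$, bounded by $2$, and continuous in $\omega$ by Lemma \ref{lem:m}. Thus $\omega\mapsto\int\psi_\omega(E+i0)f(E)\,dE$ is continuous when $f$ is a Poisson kernel. These kernels span a dense subspace of $L_1(\R)$, so the same holds for all $f\in L_1(\R)$. If $f$ vanishes outside $\cZ$, then the integral is zero for a.e.\ $\omega$. As $\P$ has full support, it is zero for all $\omega$. This proves \eqref{eq:refl}.
\end{proof}

\begin{definition}
A measure $\mu\in\Omega$ has \emph{finite local complexity} if there are points $t_0<t_1<\dotsb$, tending to infinity with bounded gaps, such that for each $R>0$ the measures $\alpha_{t_n}\mu$ have only finitely many different restrictions to $(-R,R)$.
\end{definition}

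The measures $\omega_x$ in \eqref{eq:model} have this property, with $t_n=s_n(x)$. So does every measure with the finite decomposition property of \cite{KLS,LSS}, that is, every measure which on a right half-line is a concatenation of pieces from a finite set. Here one takes the endpoints of the pieces as the $t_n$. This includes all measures with the simple finite decomposition property (s.f.d.p.) assumed in \cite{LSS}.

It is classical that an infinite subshift contains two different sequences with the same past. We need the analogue for measures. Its last step uses an observation from \cite{KLS}: a piece whose occurrences accumulate is a multiple of Lebesgue measure.

\begin{lemma}\label{lem:pair}
Let $\Omega$ be minimal and aperiodic, and let some $\mu\in\Omega$ have finite local complexity. Then there are $\omega\neq\omega'$ in $\Omega$ which agree on $(-\infty,0]$.
\end{lemma}

\begin{proof}
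No element of $\Omega$ has a period $p>0$ on a half-line. Otherwise a limit of its translates would be fixed by $\alpha_p$, and by minimality $\alpha_p$ would fix all of $\Omega$.

Let $G:=\{t_0,t_1,\dots\}$ be as in the definition, with gaps at most $\ell$. For each $n\in\N$ there are points $s<s+p$ of $G$ such that $\mu-\alpha_p\mu$ vanishes on $(s-n,s+n)$. It does not vanish on $(s,\infty)$, so its support has a first point $x>s$. Choose $a_n,b_n\in G$ and $\tau_n\in[0,\ell)$ with
\[s\leq a_n\leq x<a_n+\ell,\qquad a_n+p=b_n+\tau_n .\]
Then $\alpha_{a_n}\mu$ and $\alpha_{\tau_n}\alpha_{b_n}\mu$ agree on $(-n,0)$, but not on $[0,\ell)$.

By finite local complexity, there is a diagonal subsequence along which $\tau_n\to\tau$ and both $\alpha_{a_n}\mu$ and $\alpha_{b_n}\mu$ are eventually constant on every bounded interval. Call their limits $\omega,\rho\in\Omega$. For each $R>0$ and all large $n$,
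\[\omega=\alpha_{\tau_n}\rho\ \text{ on }(-R,0),\qquad\omega|_{[0,\ell)}\neq(\alpha_{\tau_n}\rho)|_{[0,\ell)} .\]
Hence $\omega':=\alpha_\tau\rho$ agrees with $\omega$ on $(-\infty,0)$.

Suppose that $\tau_n\neq\tau$ for all large $n$. For $f\in C_c^\infty(-\infty,0)$, the smooth function $t\mapsto\int f\,d(\alpha_t\rho)$ takes the same value at $\tau$ and at $\tau_n$ for large $n$. So its derivative at $\tau$ vanishes, which means $\int f'\,d\omega'=0$. Then $\omega'$ is a multiple of $\lambda$ on $(-\infty,0)$, contrary to the first paragraph.

Thus $\tau_n=\tau$ infinitely often, and so $\omega\neq\omega'$. The pair $\alpha_{-1}\omega$, $\alpha_{-1}\omega'$ has the required properties.
\end{proof}

As in \cite{DK}, such a pair forces the Lyapunov exponent to be positive almost everywhere.

\begin{theorem}\label{thm:null}
Let $\Omega$ be minimal and aperiodic, and let some $\mu\in\Omega$ have finite local complexity. Then $\lambda(\cZ)=0$.
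\end{theorem}

\begin{proof}
Otherwise the pair from Lemma \ref{lem:pair} would contradict Proposition \ref{prop:kotani}.
\end{proof}

\section{Zero measure Cantor spectrum}
\label{sec:cantor}

By a \emph{Cantor set} we mean a closed, nowhere dense subset of $\R$ without isolated points.

\begin{theorem}\label{thm:main1}
Let $\Omega$ be minimal and aperiodic, and let some $\mu\in\Omega$ have finite local complexity. Assume that $T_E$ is uniform for every $E\in\R$. Then
\[\sigma(H_\omega)=\{E\in\R;\ \gamma(E)=0\}\qquad(\omega\in\Omega),\]
and this is a Cantor set of Lebesgue measure zero.
\end{theorem}

\begin{proof}
Proposition \ref{prop:ess} and Corollary \ref{cor:uniform} give $\sigma(H_\omega)=\sigma_{\rm ess}(H_\omega)=\cZ$. This closed set has measure zero by Theorem \ref{thm:null}, so it is nowhere dense. An isolated point would be an eigenvalue of multiplicity at most two, and so would not lie in the essential spectrum.
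\end{proof}

\begin{theorem}\label{thm:main2}
Let $X$ be a minimal subshift over $A$ satisfying {\rm(B)}. For $a\in A$ let $l_a>0$, and let $\nu_a$ be a finite real signed measure with compact support. Assume that the set $\Omega$ in \eqref{eq:model} is aperiodic. Then
\[\sigma(H_\omega)=\{E\in\R;\ \gamma(E)=0\}\qquad(\omega\in\Omega),\]
and this is a Cantor set of Lebesgue measure zero.
\end{theorem}

\begin{proof}
The set $\Omega$ is minimal and each $\omega_x$ has finite local complexity. So the previous proof applies, with Theorem \ref{thm:B} in place of Corollary \ref{cor:uniform}.
\end{proof}

\begin{remark}
Theorem 8.1 of \cite{LSS} is the case of Theorem \ref{thm:main1} in which $\Omega$ is uniquely ergodic, atomless and has the s.f.d.p. Theorem 8.4 of \cite{LSS} is the case of Theorem \ref{thm:main2} in which each $\nu_a$ is atomless and supported in $[0,l_a]$, and at most one $\nu_a$ is a multiple of Lebesgue measure. Under (B), the subshift and hence $\Omega$ are uniquely ergodic \cite{Bosh}, so our $\P$ and $\gamma$ are those of \cite{LSS}. The proofs above did not use this fact.
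\end{remark}

\appendix

\section{Uniformity of the transfer matrices}

Our argument bypasses two intermediate results of \cite{LSS} that are of interest in themselves, namely Theorems 5.3 and 8.3 there. Both can be recovered quickly, again with atoms allowed. We use that, for a uniquely ergodic flow, the time averages of a continuous function converge uniformly to its mean.

\begin{theorem}\label{thm:char}
Let $\Omega$ be minimal and uniquely ergodic, and let $\omega_0\in\Omega$. Then $\sigma(H_{\omega_0})$ is the disjoint union of $\cZ$ and the set of $E\in\R$ for which $T_E$ is not uniform.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:ess} and Corollary \ref{cor:uniform}, it remains to show that $T_E$ is uniform in the following two cases.

\emph{Case 1: $E\in\cZ$.} This is the usual semi-uniform estimate, cf.\ \cite{Furman}. For $0\leq s<\ell\leq t$, cut $[0,t]$ at the points $s,s+\ell,s+2\ell,\dots$. Submultiplicativity, \eqref{eq:gronwall} and averaging over $s$ give
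\[0\leq\ln\|T_E(t,\omega)\|\leq2\kappa(\ell+1)+\frac1\ell\int_0^t\ln\|T_E(\ell,\alpha_s\omega)\|\,ds .\]
By \eqref{eq:cont}, $\ln\|T_E(\ell,\cdot)\|$ differs from a continuous function by at most $C$. Hence
\[\limsup_{t\to\infty}\,\sup_{\omega\in\Omega}\frac1t\ln\|T_E(t,\omega)\|\leq\frac1\ell\bigl(\E\ln\|T_E(\ell,\cdot)\|+2C\bigr),\]
and the right-hand side tends to zero as $\ell\to\infty$.

\emph{Case 2: $E\notin\sigma(H_{\omega_0})$.} By \eqref{eq:cutoff} there is $\delta>0$ such that $\beta(E+i\eps,\cdot)\geq\delta$ on the orbit of $\omega_0$ for all $\eps\in(0,1]$. By continuity and minimality this holds on $\Omega$. For $\omega\in\Omega$, apply Lemma \ref{lem:sol}(b) to $u_+/|J(\omega)\vec u_+(0)|$ as $\eps\to0$. With Fatou's lemma we obtain a solution $v_+$ at energy $E$ such that
\begin{equation}\label{eq:decay}
|J(\omega)\vec v_+(0)|=1,\qquad\delta\int_t^\infty|v_+|^2\leq\int_t^{t+1}|v_+|^2\quad(t\in\R).
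\end{equation}
This solution is square integrable at $+\infty$, so it is unique up to a phase. Letting $t\to-\infty$ in \eqref{eq:decay} shows that it is not square integrable at $-\infty$. The same construction with left and right exchanged gives a solution $v_-$, which is therefore independent of $v_+$.

The conditions \eqref{eq:decay} persist under the limits in Lemma \ref{lem:sol}(b). By uniqueness, $|v_\pm|$ and $|\det(\vec v_+(0),\vec v_-(0))|$ thus depend continuously on $\omega$. In particular the determinant is bounded away from zero. Together with Lemma \ref{lem:sol}(a) and \eqref{eq:gronwall}, this gives
\[\ln\|T_E(t,\omega)\|=\max_\pm\ln|\vec v_\pm(t)|+O(1)=\frac12\max_\pm\,\ln\frac{\int_t^{t+1}|v_\pm|^2}{\int_0^1|v_\pm|^2}+O(1),\]
uniformly in $t$ and $\omega$. The last logarithm equals $\int_0^tF_\pm(\alpha_s\omega)\,ds$, where
\[F_\pm(\omega):=\bigl(|v_\pm(1)|^2-|v_\pm(0)|^2\bigr)\Big/\int_0^1|v_\pm|^2\]
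is continuous. So $T_E$ is uniform.
\end{proof}

Under (B), Theorems \ref{thm:B} and \ref{thm:char} and unique ergodicity \cite{Bosh} show that $T_E$ is uniform for every $E\in\R$. This is \cite[Theorem 8.3]{LSS}.

\end{document}
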